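\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Minimal generating sets of binomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset\Bbbk[x_1,\dots,x_n]$ be an arbitrary binomial ideal. We describe all binomial generating sets of $I$ by attaching finitely many graphs to each equivalence class of fibers, and we give an exact formula for their least cardinality. For lattice ideals we show that arbitrary polynomials never do better than binomials, and we find the least ranks in a free resolution. In particular every complete intersection lattice ideal is a binomial complete intersection, which settles a problem left open by Charalambous, Thoma and Vladoiu. This last statement fails for general binomial ideals.
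\end{abstract}
\maketitle

\section{Introduction}

Let $\Bbbk$ be a field and let $I$ be a proper binomial ideal of $R=\Bbbk[x_1,\dots,x_n]$. As in \cite{ES}, a binomial is a polynomial with one or two terms. We write $\mu(I)$ for the least number of binomials, and $\nu(I)$ for the least number of arbitrary polynomials, that generate $I$. A binomial generating set with $\mu(I)$ elements is called \emph{cardinality-minimal}. If $I$ is generated by differences of monomials, then $\mu(I)$ is the least number of relations that define the corresponding commutative monoid on the given generators.

Generating sets are best understood for the ideal $I_L$ of a lattice $L\subset\Z^n$. If $L$ is \emph{positive}, that is $L\cap\N^n=\{0\}$, then $\nu(I_L)=\mu(I_L)$ by Nakayama's lemma, and the minimal generating sets come from spanning trees, see \cite{DS,CKT}. Charalambous, Thoma and Vladoiu \cite{CTV} treated all lattices. They group the fibers of $I_L$ into equivalence classes $\overline F$, describe the cardinality-minimal generating sets \cite[Theorem 4.12]{CTV}, and obtain
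\begin{equation}\label{eq:ctv}
\mu(I_L)=\rank(L_{pure})+\sum_{\overline F\ne\overline F_{\{1\}}}\bigl(t(\overline F)-1\bigr).
\end{equation}
Here $L_{pure}$ is generated by $L\cap\N^n$, and $t(\overline F)$ counts the components of a graph. From this they determine when $I_L$ is generated by as many binomials as its height. They leave open whether every complete intersection lattice ideal has this property. In \cite{CTV2} they carried the equivalence classes over to all binomial ideals, and showed that the set of classes met by a minimal generating set is an invariant. To our knowledge neither the generating sets nor $\mu(I)$ have been determined in that generality.

New phenomena do occur. For $I=\langle a^2-1,\ b(a-1),\ b^2-b\rangle$, the variables that act invertibly change from one class to the other. The class of $b$ requires two generators, although its graph has a single vertex. Moreover $\nu(I)=2$ while $\mu(I)=3$, see Example~\ref{ex:ci}.

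In this paper we extend the main theorem of \cite{CTV} to every binomial ideal and, for lattice ideals, to arbitrary polynomial generators and all higher syzygies. The paper is organized as follows.

In Section 2 we reduce the problem to one equivalence class $D$ at a time. Every cardinality-minimal generating set has the same number $\mu_D$ of elements in $D$. Thus the \emph{multiset} of classes is an invariant of $I$ (Corollary~\ref{cor:sum}).

In Section 3 we introduce the cells of a class, one finite family for each subset of the variables. They are the vertices of finite graphs, and Theorem~\ref{thm:criterion} describes all binomial generating sets of $I$, of any size, in terms of these graphs.

Section 4 contains the main result, Theorem~\ref{thm:main}. We attach to $D$ the number $m_D$ of its minimal cells and the least number $h_D$ of generators of an abelian group. We put $\beta_D=\max\{m_D,h_D\}+\epsilon_D$, where $\epsilon_D\in\{0,1\}$ is explicit and vanishes outside one exceptional case. Then
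\[
\tfrac12\beta_D\le\mu_D\le\beta_D,\qquad \mu_D=\min_E\bigl(|E|+\beta(E)\bigr).
\]
Here $E$ runs over the sequences of binomials that successively join two minimal cells, and $\beta(E)$ is $\beta_D$ recomputed modulo $E$. For lattice ideals $\mu_D=\beta_D$, and we recover \eqref{eq:ctv}.

In Section 5 we prove that $\nu(I)=\mu(I)$ for every lattice ideal. This is the first step of Theorem~\ref{thm:resolution}, which gives a free resolution of $R/I$ of least possible rank in every homological degree. The open problem of \cite{CTV} is answered in Corollary~\ref{cor:ci}.

In Section 6 we show that these results are sharp. The term $\epsilon_D$ is needed and the factor $\frac12$ is attained. The minimum over $E$ contains the matching problem for hypergraphs, so computing $\mu(I)$ is NP-hard even for radical zero-dimensional ideals. For such ideals $\mu(I)$ can be exponentially larger than $\nu(I)$.

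Several ingredients come from earlier work. The classes are Green's classes of a commutative monoid, see \cite{KM}, and the induction over them is that of \cite{CTV,CTV2}. Cells generalize the support condition of \cite[Theorem 4.1]{CTV}, and our use of strictly positive lattice vectors follows \cite[Section 2]{CTV}. Spending one relation on each minimal cell is analogous to the minimum bases of closure systems of Maier \cite{Ma} and Guigues--Duquenne \cite{GD}. Gains and balance are standard notions for graphs \cite{Z}.

\section{Fibers and their equivalence classes}

For $\tau\subset[n]$ let $\N^\tau$ and $\Z^\tau$ consist of the vectors supported in $\tau$, and let $e_i$ be the unit vectors. We identify a term of a polynomial with its exponent. For $C\subset\N^n$, let $V_C$ be the span of the monomials $x^u$ with $u\in C$.

For a binomial ideal $J$ write $u\sim_Jv$ if $x^u-\lambda x^v\in J$ for some $\lambda\in\Bbbk^*$. This is a congruence on $\N^n$, and its equivalence classes are the \emph{fibers} of $J$. The terms of a binomial of $J$ lie in one fiber. The monomials of $J$, if there are any, form one fiber, called \emph{nil}.

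We will often use the following observation. If a vector space $U$ is spanned by binomials, each having all or none of its terms in $C$, then
\begin{equation}\label{eq:split}
U=(U\cap V_C)\oplus(U\cap V_{\N^n\setminus C}).
\end{equation}
In particular, suppose that $J$ is generated by a set $S$ of binomials and $x^a\notin J$. Then $a\sim_Jb$ if and only if $a$ and $b$ are joined by a chain of \emph{moves} $u+w\leftrightarrow v+w$, where $w\in\N^n$ and $u,v$ are the terms of an element of $S$.

\begin{definition}
Write $u\preceq v$ if $u+w\sim_Iv$ for some $w\in\N^n$. A \emph{class} of $I$ is an equivalence class $D\subset\N^n$ of the relation ``$u\preceq v$ and $v\preceq u$''. We put $\sigma=\sigma_D=\{i: D+e_i\subset D\}$ and $\one=\sum_{i\in\sigma}e_i$. A vector of $\Z^\sigma$ is \emph{strictly positive} if all its coordinates in $\sigma$ are positive.
\end{definition}

Thus $D$ is the union of the fibers in one equivalence class $\overline F$ of \cite{CTV,CTV2}. The classes are partially ordered by $\preceq$. There is no infinite strictly descending chain: by Dickson's lemma any sequence in $\N^n$ has $u_i\le u_j$ componentwise for some $i<j$. The nil fiber is a class, with $\sigma=[n]$.

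\begin{lemma}\label{lem:class}
Let $D$ be a class, $u\in D$ and $w\in\N^n$. Then $u+w\in D$ if and only if $w\in\N^\sigma$. The monoid $\N^\sigma$ acts transitively and by permutations on the fibers in $D$. The common stabilizer $L_D$ of the induced action of $\Z^\sigma$ contains a strictly positive vector.
\end{lemma}

\begin{proof}
If $u+w\in D$ and $w_i>0$, then $u\preceq u+e_i\preceq u+w\preceq u$, so $u+e_i\in D$. Since $\preceq$ is invariant under translation, $i\in\sigma$. The converse is clear. Hence every $v\in D$ satisfies $v\sim_Iu+w'$ for some $w'\in\N^\sigma$, which is transitivity. For $w\in\N^\sigma$ there is therefore $w^*\in\N^\sigma$ with $u+w+w^*\sim_Iu$, and then $v+w+w^*\sim_Iv$ for all $v\in D$. So $w$ acts invertibly, and $w=\one$ gives a strictly positive vector in $L_D$.
\end{proof}

Let $\cB_D$ be the set of binomials of $I$ with terms in $D$, and let $I_{<D}$ be generated by all $\cB_{D'}$ with $D'\prec D$. For $E\subset\cB_D$ put $J_E=I_{<D}+\langle E\rangle$. We call $E$ \emph{complete} if $\cB_D\subset J_E$, and we let $\mu_D$ be the least cardinality of a complete set. For a set $S$ of binomials of $I$ put $S_D=S\cap\cB_D$.

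\begin{proposition}\label{prop:local}
A set $S$ of binomials of $I$ generates $I$ if and only if every $S_D$ is complete.
\end{proposition}

\begin{proof}
Suppose that $S$ generates $I$. By \eqref{eq:split}, an element of $\cB_D$ is a linear combination of monomial multiples of elements of $S$ that have their terms in $D$. These elements of $S$ belong to classes $\preceq D$, so $S_D$ is complete. Conversely, if every $S_D$ is complete, then $\cB_D\subset\langle S\rangle$ for all $D$ by induction on $D$.
\end{proof}

\begin{corollary}\label{cor:sum}
We have $\mu(I)=\sum_D\mu_D$. A generating set $S$ is cardinality-minimal if and only if $|S_D|=\mu_D$ for all $D$. In particular the multiset of classes of a cardinality-minimal generating set is an invariant of $I$.
\end{corollary}

\section{Cells, graphs and generating sets of binomial ideals}

In this section and the next we fix a class $D$. For $E\subset\cB_D$ we write $\sim_E$ for the restriction of $\sim_{J_E}$ to $D$.

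\subsection{Cells and sources}

\begin{definition}
Let $E\subset\cB_D$ and $\tau\subset\sigma$. Two elements $u,v\in D$ lie in the same \emph{$\tau$-block} of $E$ if $u+w\sim_Ev+w'$ for some $w,w'\in\N^\tau$. We call $\tau$ \emph{admissible} if $\tau\ne\sigma$ or $D$ is nil. For admissible $\tau$, a $\tau$-block is a \emph{$\tau$-cell}, or a \emph{cell of type $\tau$}, if it contains
\begin{enumerate}
\item[(i)] no element $u+e_j$ with $u\in D$ and $j\in\sigma\setminus\tau$, and
\item[(ii)] no element $u$ with $x^u\in J_E$.
\end{enumerate}
A \emph{source} of $E$ is an inclusion-minimal cell, and $m(E)$ is the number of sources.
\end{definition}

\begin{lemma}\label{lem:cells}
Let $C$ be a $\tau$-cell of $E$.
\begin{enumerate}
\item For $u\in D$ and $w\in\N^\sigma$, we have $u+w\in C$ if and only if $u\in C$ and $w\in\N^\tau$. There are finitely many cells.
\item If $u\in C$ also lies in a $\tau'$-cell, then it lies in a $(\tau\cap\tau')$-cell.
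\item Let $E\subset E'$. Every $\tau$-cell of $E'$ is a union of $\tau$-cells of $E$. If no element of $E'\setminus E$ has a term in $C$, then $C$ is a cell of $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (1) follows from (i). It shows that each cell contains one of the finitely many componentwise minimal elements of $D$, and cells of the same type are disjoint. For (2), the $(\tau\cap\tau')$-block of $u$ lies in both cells, so it satisfies (i) and (ii).

The first claim of (3) is clear. For the second, (1) shows that no monomial multiple of an element of $E'\setminus E$ has a term in $C$. By \eqref{eq:split}, $J_{E'}$ is the direct sum of $J_E\cap V_C$ and a subspace of $V_{\N^n\setminus C}$. Hence $C$ still satisfies (ii), and it is a union of fibers of $J_{E'}$. So it is a cell of $E'$.
\end{proof}

\begin{lemma}\label{lem:sources}
Let $E\subset\cB_D$.
\begin{enumerate}
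\item Every cell contains a source, and a source that meets a cell is contained in it. In particular distinct sources are disjoint. If $y,y'$ lie in one source, then $y'\sim_Ey+w$ for some $w\in\N^\sigma$.
\item Let $u\in D$ and $x^u\notin J_E$. Then $u\sim_Ey+w$ for some $y\in D$ and $w\in\N^\sigma$, where either $y$ lies in a source, or $D$ is not nil and $y\sim_Ey+\omega$ for a strictly positive $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v\in D$ write $v\preceq_Eu$ if $u\sim_Ev+w$ for some $w\in\N^\sigma$. By Lemma~\ref{lem:cells}(1), cells are closed downwards under $\preceq_E$.

Let $x^u\notin J_E$. By Dickson's lemma there is a $\preceq_E$-minimal $y\preceq_Eu$. Put $Y=\{v\in D:v\preceq_Ey\}$ and $\tau=\{i\in\sigma:y+e_i\in Y\}$. By minimality, $v\preceq_Ev'$ for all $v,v'\in Y$. As in Lemma~\ref{lem:class}, for $v\in Y$ we have $v+w\in Y$ if and only if $w\in\N^\tau$. Since $Y$ is closed downwards, it is the $\tau$-block of $y$ and satisfies (i). It satisfies (ii) because $x^u\notin J_E$. Every cell that meets $Y$ contains $Y$. So if $\tau$ is admissible, then $Y$ is a source. Otherwise $D$ is not nil and $y+\one\in Y$, whence $y\sim_Ey+\omega$ with $\omega$ strictly positive. This proves (2).

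If $u$ lies in a cell $C$, then $Y\subset C$, and the second alternative is excluded by Lemma~\ref{lem:cells}(1). Thus every cell contains a source of the form $Y$, and every source has this form. This gives (1).
\end{proof}

\subsection{The graphs}
Suppose that $D$ is not nil. The $\sigma$-blocks of $E$ are called \emph{regions}. Their number $t(E)$ is finite, since each contains a componentwise minimal element of $D$. For $u\in D$, the vectors $w-w'$ with $w,w'\in\N^\sigma$ and $u+w\sim_Eu+w'$ form a subgroup of $L_D$. It depends only on the region of $u$: if $u+a\sim_Ev+b$, then $v+(b+w)\sim_Ev+(b+w')$. Let $\Lambda(E)$ be the sum of these subgroups over all regions. Put
\[
G(E)=L_D/\Lambda(E),\qquad h(E)=t(E)-1+d(E),
\]
where $d(E)$ is the least number of generators of $G(E)$. Thus $h(E)$ is the least number of generators of $\Z^{t(E)-1}\oplus G(E)$. If $D$ is nil, we put $h(E)=0$.

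Again let $D$ be non-nil, and choose a base point in each region. If $u_0$ is the base point of the region of $u$ and $u+w\sim_Eu_0+w'$, put $\delta(u)=w'-w\in\Z^\sigma/\Lambda(E)$. This is well defined and constant on the fibers of $J_E$, and $\delta(u+w)=\delta(u)+w$.

\begin{definition}
Let $E,S\subset\cB_D$.

(a) For admissible $\tau$, the vertices of the graph $\Gamma_\tau(E,S)$ are the $\tau$-cells of $E$ and one more vertex $*$. Each $B\in S$ gives an edge between the cells containing its two terms. A term lying in no $\tau$-cell, and the missing term of a monomial, are assigned to $*$.

(b) If $D$ is not nil, the vertices of the graph $\Gamma(E,S)$ are the regions of $E$. Each $B\in S$ with terms $u,v$ gives an edge between their regions. Its \emph{gain} from $u$ to $v$ is $\delta(v)-\delta(u)$. The gain of a closed walk is the sum of the gains of its steps, and it does not depend on the base points.

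Loops and multiple edges are allowed. For $E=\emptyset$ we write $\Gamma_\tau(S)$ and $\Gamma(S)$.
\end{definition}

\begin{lemma}\label{lem:graphs}
Suppose that $D$ is not nil.
\begin{enumerate}
\item The $\tau$-cells of $E\cup S$ are obtained by uniting the cells in each connected component of $\Gamma_\tau(E,S)$ that does not contain $*$.
\item The regions of $E\cup S$ correspond to the connected components of $\Gamma(E,S)$. The group $\Lambda(E\cup S)/\Lambda(E)$ is generated by the gains of the closed walks.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\sim_{E\cup S}$ is generated by $\sim_E$ and the moves $u+w\leftrightarrow v+w$, where $u,v$ are the terms of an element of $S$ and $w\in\N^\sigma$. If $w\in\N^\tau$, the move joins the $\tau$-blocks of $u$ and $v$. Otherwise neither end lies in a $\tau$-cell. This proves (1) and the claim about regions.

A chain from $u+w$ to $u+w'$ traces a closed walk. Following $\delta$ along the chain shows that the gain of the walk is $w'-w$. Conversely, take a closed walk with steps from $u_i$ to $v_i$, for $i\in\Z/k\Z$. Choose $a_i,b_i\in\N^\sigma$ with $v_i+a_i\sim_Eu_{i+1}+b_i$. The gain is $\sum(b_i-a_i)$, and $u_1+\sum a_i\sim_{E\cup S}u_1+\sum b_i$.
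\end{proof}

\begin{proposition}\label{prop:complete}
A set $E\subset\cB_D$ is complete if and only if $m(E)=h(E)=0$.
\end{proposition}

\begin{proof}
If $D$ is nil, completeness means that $x^u\in J_E$ for all $u\in D$. The claim then follows from (ii) and Lemma~\ref{lem:sources}(2).

Let $D$ be non-nil. A binomial of $\cB_D$ is determined up to a scalar by the exponents of its terms. So $E$ is complete if and only if $\sim_E$ and $\sim_I$ agree on $D$. If they agree, Lemma~\ref{lem:class} shows that there is no cell, there is one region, and $\Lambda(E)=L_D$.

Conversely, let $m(E)=h(E)=0$, and let $u\sim_Iv$ in $D$. There is one region, so $u+a\sim_Ev+b$ for some $a,b\in\N^\sigma$. Then $a-b\in L_D=\Lambda(E)$, so $u+c\sim_Eu+c'$ for some $c,c'\in\N^\sigma$ with $c-c'=a-b$. Hence
\[
v+b+c'\sim_Eu+a+c'=u+c+b\sim_Eu+b+c'.
\]
So $u+w\sim_Ev+w$ for all sufficiently large $w\in\N^\sigma$. By Lemma~\ref{lem:sources}(2) there are strictly positive $\omega,\omega'$ with $u\sim_Eu+\omega$ and $v\sim_Ev+\omega'$. Replacing them by large multiples, we get $u\sim_Ev+\omega$ and $v\sim_Eu+\omega'$. Thus
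\[
v\sim_Eu+\omega'\sim_Eu+\omega'+\omega\sim_Ev+\omega\sim_Eu.\qedhere
\]
\end{proof}

Coefficients matter only in the nil class. Let $D$ be nil, and let $W$ be the union of the cells in a component of $\Gamma_\tau(S)$ that does not contain $*$. We call this component \emph{balanced} if there are $p\in(\overline\Bbbk^{\,*})^\tau$ and $\phi:W\to\overline\Bbbk^{\,*}$ such that $\phi(u+e_i)=p_i\phi(u)$ for $i\in\tau$, and $a\phi(u)+b\phi(v)=0$ for every $ax^u+bx^v\in I_{<D}\cup S$ with $u,v\in W$. Note that $\phi$ is determined by $p$ and one value in each cell.

\begin{theorem}\label{thm:criterion}
Let $I$ be a binomial ideal. A set $S$ of binomials of $I$ generates $I$ if and only if the following hold.
\begin{enumerate}
\item For each non-nil class $D$, the graphs $\Gamma_\tau(S_D)$ with $\tau\subsetneq\sigma_D$ and the graph $\Gamma(S_D)$ are connected, and the gains of the cycles of $\Gamma(S_D)$ generate $G(\emptyset)$.
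\item For the nil class $D$, if there is one, and each $\tau\subset[n]$, no component of $\Gamma_\tau(S_D)$ that avoids $*$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local} we may assume $S=S_D$, and we must decide when $S$ is complete. For non-nil $D$ apply Lemma~\ref{lem:graphs} and Proposition~\ref{prop:complete}.

Let $D$ be nil. A $\tau$-cell of $S$ is a union of $\tau$-cells of $\emptyset$. If it contains a term of $B\in S$, then $B$ is not a monomial and the cell contains its other term. So it is a union of components that avoid $*$.

Now let $W$ be the union of the cells in such a component. By Lemma~\ref{lem:cells}(1), each binomial of $I_{<D}$ and each monomial multiple of an element of $S$ has all or none of its terms in $W$. By \eqref{eq:split}, $W$ is a cell of $S$ if and only if $x^u\notin J_S$ for all $u\in W$. It remains to show that this is equivalent to balance.

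If $\phi$ exists, consider the linear map that sends $x^u$ to $\phi(u)$ for $u\in W$, and all other monomials to $0$. It vanishes on $J_S$, so $x^u\notin J_S$ for $u\in W$. Conversely, assume the latter. The finitely generated $\Bbbk[x_i:i\in\tau]$-module $V_W/(J_S\cap V_W)$ then stays nonzero when the $x_i$, $i\in\tau$, are inverted. So this localization has a simple quotient, which is a finite field extension of $\Bbbk$. Embed it in $\overline\Bbbk$, and let $p_i$ and $\phi(u)$ be the images of the scalar $x_i$ and the element $x^u$. The function $\phi$ is not identically zero. Since $W$ is a single $\tau$-block of $S$, it vanishes nowhere.
\end{proof}

\section{Cardinality-minimal generating sets of binomial ideals}

We now compute $\mu_D$. Every source has to be met by a generator, and $h(E)$ further conditions come from the graph $\Gamma$. Usually one binomial can serve both purposes, with the following exception.

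\begin{definition}
A set $E\subset\cB_D$ is \emph{critical} if $D$ is not nil, $m(E)=t(E)$, $G(E)\cong\Z$, and $\Lambda(E)$ contains no strictly positive vector. For critical $E$ consider the following condition, in which sources and cells are those of $E$.
\begin{enumerate}
\item[($\dagger$)] There are $y$ in a source and $w\in L_D\cap\N^\sigma$ generating $G(E)$ with this property: whenever $\supp(w)\subset\tau\subsetneq\sigma$, some element $u$ of a source lies in no $\tau$-cell and satisfies $u\sim_Iy+w'$ for some $w'\in\N^\tau$.
\end{enumerate}
Put $\epsilon(E)=1$ if $E$ is critical and ($\dagger$) fails, and $\epsilon(E)=0$ otherwise. Finally put
\[
\beta(E)=\max\{m(E),h(E)\}+\epsilon(E).
\]
For $E=\emptyset$ we write $m_D$, $t_D$, $h_D$, $\epsilon_D$ and $\beta_D$.
\end{definition}

If $E$ is critical, then $h(E)=m(E)=t(E)$. By Lemma~\ref{lem:sources}(2) every region contains a source, hence exactly one. If $y$ is any point of this source, every element of the region is $\sim_Ey+w$ for some $w\in\N^\sigma$.

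\begin{proposition}\label{prop:upper}
Every $E\subset\cB_D$ can be made complete by adding at most $\beta(E)$ binomials.
\end{proposition}

\begin{proof}
Suppose that $D$ is nil, and add one monomial from each source. A cell of the enlarged set would contain a source of $E$, contrary to (ii). So the enlarged set is complete.

Let $D$ be non-nil, and write $m,t,d,h,\Lambda,G$ for the invariants of $E$. For $u\sim_Iv$ in $D$ let $B(u,v)$ be the element $x^u-\lambda x^v$ of $I$; it is omitted if $u=v$. Call the elements of $D+\one$ \emph{deep}. They lie in no cell. By Lemma~\ref{lem:class}, every region contains deep elements of every $I$-fiber in $D$. Suppose that $y$ lies in a source $Y$ and $z$ is deep. By Lemma~\ref{lem:graphs}(1), adding $B(y,z)$ removes exactly the cells that contain $Y$. It therefore removes the source $Y$ and creates no new source.

\emph{Step 1.} We add $t-1$ binomials $B(y,z)$ in turn. Each time $y$ lies in a source, if one remains, and $z$ is deep and lies in another region. By Lemma~\ref{lem:graphs}(2), the resulting set $E'$ has one region and $\Lambda(E')=\Lambda$. Also $m(E')=\max\{m-t+1,0\}$. Put
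\[
N=\max\{m(E'),d\}=\max\{m,h\}-(t-1).
\]

\emph{Step 2.} Suppose that $\ell_1,\dots,\ell_N\in L_D$ are strictly positive and generate $G$. Choose $y_1,\dots,y_N\in D$ meeting every source of $E'$. By Proposition~\ref{prop:complete}, the binomials $B(y_j,y_j+\ell_j)$ make $E'$ complete. We look for such vectors. For $N=0$ there is nothing to do.

Let $N\ge2$. Take $g_1,\dots,g_N\in L_D$ generating $G$, and a strictly positive $\omega\in L_D$. Modulo $\Lambda$, the vector $\omega$ is an integer combination of the $g_j$. After applying an element of $GL_N(\Z)$ to the $g_j$, we may assume that it is a multiple of $g_1$. Add a large multiple of $\omega$ to $g_2$, and then large multiples of the new $g_2$ to the other $g_j$. The resulting vectors are strictly positive and still generate $G$.

Let $N=1$, so that $G$ is cyclic. If $\Lambda$ contains a strictly positive vector, add a large multiple of it to a generator of $G$. Otherwise $G$ is infinite, and $m(E')=1$ by Lemma~\ref{lem:sources}(2). Then $m=t$ and $E$ is critical. In this case we use two vectors instead of one, and so add $t+1$ binomials in all.

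\emph{Step 3.} It remains to treat a critical $E$ that satisfies ($\dagger$), using $t$ binomials. We start again from $E$, put $S=\{B(y,y+w)\}$ and mark the point $y$. Then $\Lambda(E\cup S)=L_D$. We will enlarge $S$ and mark further points, at most one in each source of $E$. We maintain the following property: a cell of $E\cup S$ that contains $y$ contains all marked points.

Suppose that $y$ lies in a cell of $E\cup S$. By Lemma~\ref{lem:cells}(2) there is such a cell $C$ of least type $\tau$. Since $y+w\in C$, we have $\supp(w)\subset\tau$. Let $u$ and $w'$ be given by ($\dagger$). The source of $E$ containing $u$ has no marked point. Otherwise it would meet $C$, and so lie in a $\tau$-cell of $E$. Add $B(u,y+w')$ to $S$ and mark $u$. A cell of the new set that contains $y$ contains $C$ and has type containing $\tau$. So it contains the earlier marked points, the point $y+w'$, and hence $u$. The property is preserved.

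When this process stops, $y$ lies in no cell of $E\cup S$. Neither does any marked point $u$, since a cell containing $u$ contains $y+w'$ and therefore $y$. For each unmarked source of $E$, add $B(u,z)$ with $u$ in that source and $z$ deep in the region of $y$. Now $|S|\le t$ and all regions are joined. Moreover every source of $E$ has a point in no cell of $E\cup S$, so $E\cup S$ has no cells. Hence it is complete.
\end{proof}

\begin{definition}
A \emph{fusion} of $E$ is a binomial of $\cB_D$ whose two terms lie in two distinct sources of $E$. A \emph{fusion sequence} is a set $\{B_1,\dots,B_k\}$, with $k\ge0$, in which each $B_i$ is a fusion of $\{B_1,\dots,B_{i-1}\}$.
\end{definition}

Let $B$ be a fusion of $E$. The sources of $E\cup\{B\}$ are disjoint, and each contains a source of $E$. If one of them contains one of the two fused sources, it contains both. Hence $m(E\cup\{B\})<m(E)$. A nonempty fusion sequence therefore has at most $m_D-1$ elements.

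\begin{proposition}\label{prop:lower}
If $E\cup S$ is complete, then $|S|\ge h(E)$ and $2|S|\ge m(E)$. If moreover $S$ contains no fusion of $E$, then $|S|\ge\beta(E)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}(3), every source of $E$ contains a term of an element of $S$. So $2|S|\ge m(E)$, and $|S|\ge m(E)$ if $S$ contains no fusion. If $D$ is not nil, then $\Gamma(E,S)$ is connected, and the gains of its $|S|-t(E)+1$ fundamental cycles generate $G(E)$. Hence $|S|\ge h(E)$.

It remains to prove ($\dagger$) when $E$ is critical, $S$ contains no fusion and $|S|=t(E)$. In this case $S$ has one binomial $B(y_c,z_c)$ for each region $c$, with $y_c$ in the source of $c$. Write $z_c\sim_Ey_{f(c)}+w_c$, where $f(c)$ is the region of $z_c$ and $w_c\in\N^\sigma$. The edges of the connected graph $\Gamma(E,S)$ join $c$ to $f(c)$. So $f$ has exactly one cycle, and every $c$ reaches it under iteration. Let $w$ be the sum of the $w_c$ over the cycle, and let $y=y_{c_0}$ for some $c_0$ on it. Then $w\in L_D\cap\N^\sigma$. It is the gain of the cycle, so it generates $G(E)$.

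Let $\supp(w)\subset\tau\subsetneq\sigma$. Let $P$ be the set of regions $c$ such that $w_{f^i(c)}\in\N^\tau$ for all $i\ge0$. It contains the cycle. For $c\in P$ we have $y_c\sim_Iy+w'$ with $w'\in\N^\tau$. So it suffices to show that some $y_c$ with $c\in P$ lies in no $\tau$-cell.

Suppose instead that each such $y_c$ lies in a $\tau$-cell $C_c$. For $c\in P$, the edge of $B(y_c,z_c)$ joins $C_c$ to $C_{f(c)}$. For $c\notin P$, the point $y_c$ lies in none of these cells. Neither does $z_c$, since that would force $f(c)\in P$ and $w_c\in\N^\tau$. Thus the cells $C_c$ are not connected to $*$ in $\Gamma_\tau(E,S)$. By Lemma~\ref{lem:graphs}(1), this contradicts completeness.
\end{proof}

\begin{theorem}\label{thm:main}
Let $I$ be a binomial ideal. For every class $D$,
\[
\mu_D=\min\bigl\{\,|E|+\beta(E):\ E\subset\cB_D\text{ is a fusion sequence}\,\bigr\},
\]
and $\max\{\beta_D/2,\ h_D\}\le\mu_D\le\beta_D$. We have $\mu(I)=\sum_D\mu_D$. The cardinality-minimal generating sets of $I$ are exactly the sets $S$ that satisfy the conditions of Theorem~\ref{thm:criterion} and have $|S_D|=\mu_D$ for all $D$.
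\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives $\mu_D\le|E|+\beta(E)$ for every $E$, including $E=\emptyset$. Conversely, let $S$ be a complete set with $\mu_D$ elements, and let $E$ be a maximal fusion sequence in $S$. Then $S\setminus E$ contains no fusion of $E$. So $|S\setminus E|\ge\beta(E)$ by Proposition~\ref{prop:lower}, which proves the formula.

The same proposition gives $\mu_D\ge h_D$ and $2\mu_D\ge m_D$. If $\epsilon_D=1$, then $\beta_D=h_D+1\le2h_D$. So $2\mu_D\ge\beta_D$ in all cases. The rest is Corollary~\ref{cor:sum} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:closed}
If $m_D\le1$, then $\mu_D=\beta_D$. If $D$ is not nil, $\epsilon_D=0$ and all sources of $\emptyset$ have the same type, then $\mu_D=\max\{m_D,h_D\}$.
\end{corollary}

\begin{proof}
In the first case there are no fusions. In the second, let $\tau$ be the common type. The graph $\Gamma_\tau(S)$ has at least $m_D+1$ vertices, and it is connected if $S$ is complete. So $\mu_D\ge m_D$.
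\end{proof}

\begin{remark}\label{rem:lattice}
Let $L\subset\Z^n$ be a lattice and $\rho:L\to\Bbbk^*$ a character. The corresponding \emph{lattice ideal} is
\[
I_{L,\rho}=\langle x^u-\rho(u-v)x^v:\ u,v\in\N^n,\ u-v\in L\rangle,
\]
and $I_L$ is the case $\rho=1$. This ideal contains no monomial, and $u\sim v$ if and only if $u-v\in L$. Every class has $\sigma=\supp(L\cap\N^n)$ and $L_D=L\cap\Z^\sigma=L_{pure}$. Let $r=\rank(L_{pure})$.

The class of $0$ is $D=\N^\sigma$, and $I_{<D}=0$. Its cells are the sets $\N^\tau$ with $\tau\subsetneq\sigma$, so $m_D\le1$ and $h_D=r$. If $r=1$, then ($\dagger$) holds with $w$ the strictly positive generator of $L_{pure}$. Hence $\mu_D=r$. For every other class, $I_{<D}$ contains the binomials of $L_{pure}$. So there are no cells, $G(\emptyset)=0$, and $\mu_D=t_D-1$. Thus Theorems~\ref{thm:criterion} and~\ref{thm:main} specialize to \cite[Theorems 4.1 and 4.12]{CTV} and to \eqref{eq:ctv}.
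\end{remark}

\begin{remark}
Let $D$ be non-nil. By Lemmas~\ref{lem:sources}(1) and~\ref{lem:graphs}, the cells and regions obtained after a fusion depend only on which two sources are fused. So only finitely many patterns occur in Theorem~\ref{thm:main}. If $G(\emptyset)=0$, the minimum is a finite combinatorial problem. In general one must also choose the gains of the fusions, possibly from infinite sets. We do not claim an algorithm for that step, nor for the choice of fusions in the nil class.
\end{remark}

\section{Complete intersection lattice ideals}

An ideal is a \emph{complete intersection} if $\nu(I)$ equals its height, and a \emph{binomial complete intersection} if $\mu(I)$ does. Complete intersections of positive lattices were characterized by Morales and Thoma \cite{MT}, and binomial complete intersections of arbitrary lattices in \cite[Section 5]{CTV}. Minimal free resolutions have been constructed for positive lattices, see \cite{LMO} and the references there.

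We keep the notation of Remark~\ref{rem:lattice}. All minimal primes of $I_{L,\rho}$ have height $\rank(L)$, see \cite[Section 2]{ES}. Let $L^\sigma$ be the projection of $L$ to the coordinates outside $\sigma$. It is a positive lattice \cite[Remark 5.1]{CTV}. Let $b_i$ be the Betti numbers of $\Bbbk[x_j:j\notin\sigma]/I_{L^\sigma}$. They do not change if $I_{L^\sigma}$ is twisted by a character, because over $\overline\Bbbk$ the twist is a rescaling of the variables.

\begin{theorem}\label{thm:resolution}
Let $I=I_{L,\rho}$, let $r=\rank(L_{pure})$, and put $c_i=\sum_j\binom rj b_{i-j}$. Then $R/I$ has a free resolution over $R$ with ranks $c_0,c_1,\dots$, and the $i$-th module of every free resolution has rank at least $c_i$. Moreover
\[
\nu(I)=\mu(I)=r+b_1,
\]
and $I$ needs $r+b_1$ generators already after localization at a suitable maximal ideal.
\end{theorem}

\begin{proof}
Since $L/L_{pure}\cong L^\sigma$ is free, we can write $L=L_{pure}\oplus L'$. Put
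\[
A=\Bbbk[x_i^{\pm1}:i\in\sigma],\qquad T=A[x_j:j\notin\sigma],\qquad \mathfrak n=\langle x_j:j\notin\sigma\rangle\subset T.
\]
Let $I'\subset T$ be generated by all $x^u-\rho(u-v)x^v$ with $x^u,x^v\in T$ and $u-v\in L'$. The ring $T/I'$ has a $\Bbbk$-basis with one monomial for each coset of $L'$ that contains an exponent of $T$. Since $L'\cap\Z^\sigma=0$, the group $\Z^\sigma$ acts freely on these cosets. So $T/I'$ is a free $A$-module.

Grade $T$ by $\Z^n/L'$. Every nonzero homogeneous element of $A$ is a unit, so graded $A$-modules are free. Since $L^\sigma$ is positive, this grading refines one in which $A$ has weight $0$ and the other variables have positive weights. The graded Nakayama lemma therefore applies to $\mathfrak n$. It gives a resolution $F$ of $T/I'$ by finitely generated free $T$-modules, whose differentials have entries in $\mathfrak n$. As $T/I'$ is $A$-free, $F\otimes_AM$ resolves $(T/I')\otimes_AM$ for every $A$-module $M$. Taking $M=A/\langle x_i-1:i\in\sigma\rangle$, we obtain a minimal resolution for a twist of $I_{L^\sigma}$. Hence $\rank F_i=b_i$. In particular $F$ is finite, and $I'$ is generated by $b_1$ of its defining binomials.

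Let $I_0\subset\Bbbk[x_i:i\in\sigma]$ be the lattice ideal of $(L_{pure},\rho)$. It has height $r$, and by Remark~\ref{rem:lattice} it is generated by $r$ binomials. Their Koszul complex $K$ is therefore acyclic. The variables $x_i$, $i\in\sigma$, are units modulo $I_0$, so $R/I_0R=T/I_0T$ and $R/I=T/IT$. From $L=L_{pure}\oplus L'$ we get $IT=I_0T+I'$. Multiply the $b_1$ generators of $I'$ by monomials in the $x_i$, $i\in\sigma$, so that they lie in $R$. Together with the generators of $I_0$ they generate $I$. Thus $\mu(I)\le r+b_1$.

The complex $\overline F=F\otimes_AA/I_0A$ resolves $R/I$ by free $R/I_0R$-modules. Each $\overline F_i$ is resolved over $R$ by $b_i$ copies of $K\otimes R$. Break $\overline F$ into short exact sequences and take mapping cones successively, starting from its last term. This gives a free $R$-resolution of $R/I$ with ranks $c_i$.

For the lower bounds consider $F\otimes_A(K\otimes A)$. It is quasi-isomorphic to $\overline F$, so it is a free $T$-resolution of $T/IT$ with ranks $c_i$. Its differentials have entries in the proper ideal $\mathfrak n+I_0T$. Let $\kappa$ be the residue field of a maximal ideal of $T$ containing this ideal. Since $T$ is a localization of $R$,
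\[
\dim_\kappa\Tor_i^R(R/I,\kappa)=\dim_\kappa\Tor_i^T(T/IT,\kappa)=c_i .
\]
This bounds the ranks of every free resolution from below. For $i=1$ it says that $I\otimes_R\kappa$ has dimension $r+b_1$. Hence $r+b_1\le\nu(I)\le\mu(I)$, and the local statement follows as well.
\end{proof}

A matrix is \emph{mixed} if each row has a positive and a negative entry. It is \emph{mixed dominating} if it is mixed and has no mixed square submatrix.

\begin{corollary}\label{cor:ci}
For every lattice $L$, character $\rho$ and field $\Bbbk$, the following are equivalent.
\begin{enumerate}
\item $I_{L,\rho}$ is a binomial complete intersection.
\item $I_{L,\rho}$ is a complete intersection.
\item $I_{L,\rho}$ is a complete intersection locally at every maximal ideal containing it.
\item $L^\sigma=0$, or some basis of $L^\sigma$ forms the rows of a mixed dominating matrix.
\end{enumerate}
\end{corollary}

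\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Since $\rank(L)=r+\rank(L^\sigma)$, Theorem~\ref{thm:resolution} shows that (3) implies $b_1=\rank(L^\sigma)$, and that this equality implies (1). The equality says that the ideal of the positive lattice $L^\sigma$ is a complete intersection. By \cite[Theorem 3.9]{MT} this is equivalent to (4).
\end{proof}

\section{Examples}

The first example shows that Corollary~\ref{cor:ci} does not extend to all binomial ideals.

\begin{example}\label{ex:ci}
Let $I=\langle a^2-1,\ b(a-1),\ b^2-b\rangle\subset\Bbbk[a,b]$. It has height two, and
\[
I=\langle b^2-b,\ (1-b)(a^2-1)+b(a-1)\rangle,
\]
as one sees by multiplying the second generator by $b$ and by $1-b$. There are two classes. The class of $1$ needs one generator. The other class $D$ consists of the monomials divisible by $b$, and $I_{<D}=\langle a^2-1\rangle$. Here $t_D=1$, $L_D=\Z^2$ and $\Lambda(\emptyset)=\Z(2,0)$, so $h_D=2$. Hence $\mu(I)=3$, and $I$ is a complete intersection but not a binomial one.
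\end{example}

Next we show that the term $\epsilon_D$ cannot be dropped.

\begin{example}
Let $I=\langle a^3-b^2,\ c(a-1),\ c(b-1)\rangle\subset\Bbbk[a,b,c]$, and let $D$ be the class of $c$. It consists of the monomials $a^ib^jc$, and $I_{<D}=\langle a^3-b^2\rangle$. The only cell is $\{c\}$, and $t_D=1$. The map $(i,j)\mapsto2i+3j$ identifies $G(\emptyset)$ with $\Z$. So $m_D=h_D=1$ and $\emptyset$ is critical. No vector of $\N^2$ generates $G(\emptyset)$. Thus $\epsilon_D=1$ and $\mu_D=2$.
\end{example}

Finally we turn to fusions. Let $\cN$ be a nonempty family of pairwise incomparable proper subsets of $[n]$, each with at least two elements. Write $x_N=\prod_{i\in N}x_i$, and put
\[
I_\cN=\langle x_i^2-x_i:i\in[n]\rangle+\langle x_N-x_{[n]}:N\in\cN\rangle .
\]
The ring $R/\langle x_i^2-x_i:i\in[n]\rangle$ is a finite product of copies of $\Bbbk$. So $I_\cN$ is radical and zero-dimensional, and $\nu(I_\cN)\le n+1$.

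The exponents whose support contains a member of $\cN$ form one fiber $D$. Every other fiber consists of all exponents with a given support. Each fiber is a class, and the class of each $x_i$ needs one generator. By Proposition~\ref{prop:local}, $\mu(I_\cN)=n+\mu_D$.

Since $I_{<D}=\langle x_i^2-x_i:i\in[n]\rangle$, we have $h_D=0$. For $\tau\subsetneq[n]$, the elements of $D$ supported in $\tau$, if there are any, form the only $\tau$-cell. Hence $\beta_D=m_D=|\cN|$. By Theorem~\ref{thm:criterion}, a set $S\subset\cB_D$ is complete if and only if the following holds.
\begin{enumerate}
\item[($\ddagger$)] For every $\tau\subsetneq[n]$ containing a member of $\cN$, some element of $S$ has exactly one term supported in $\tau$.
\end{enumerate}

\begin{example}
Let $n=2k\ge4$, and let $\cN$ consist of all $k$-subsets. Take one binomial $x_N-x_{[n]\setminus N}$ for each complementary pair. These satisfy ($\ddagger$), so $\mu_D=\beta_D/2$ and the lower bound of Theorem~\ref{thm:main} is attained. We get
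\[
\mu(I_\cN)=2k+\tfrac12\binom{2k}{k},\qquad\text{while}\qquad\nu(I_\cN)\le2k+1 .
\]
\end{example}

Let $H$ be a nonempty family of subsets of a finite set $X$, called edges. Assume that the edges cover $X$ and that each has at least two elements. Let $\alpha(H)$ be the largest number of pairwise disjoint edges. Identify $[n]$ with $X\sqcup\{(v,e):v\in e\in H\}$, and let $\cN$ consist of the sets
\[
N_v=\{v\}\cup\{(v,e):v\in e\in H\}\quad(v\in X),\qquad N_e=\{(v,e):v\in e\}\quad(e\in H).
\]

\begin{proposition}
For this family, $\mu(I_\cN)=n+|X|+|H|-\alpha(H)$. Consequently it is NP-hard to compute $\mu(I)$, even for radical zero-dimensional binomial ideals.
\end{proposition}

\begin{proof}
Put $m=|\cN|=|X|+|H|$, and choose $\alpha(H)$ disjoint edges. For each chosen edge $\{v_1,\dots,v_k\}$ take the $k-1$ binomials $x_{N_{v_1}}-x_{N_{v_i}}$, $i\ge2$. For every member $N$ not used in this way, take $x_N-x_{[n]}$. Let $\tau\subsetneq[n]$ contain a member of $\cN$. If it contains a member of the second kind, ($\ddagger$) holds for $\tau$. Otherwise it contains some $N_v$ with $v$ in a chosen edge $e$. It does not contain all of them, because it does not contain $N_e$. So ($\ddagger$) holds again, and $\mu_D\le m-\alpha(H)$.

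Conversely, let $S$ be complete. For $P\subset\cN$ let $\tau_P$ be the union of the members of $P$. Call $P$ \emph{closed} if $\tau_P\ne[n]$ and $\tau_P$ contains no member outside $P$. Say that $B\in S$ is \emph{inside} $P$ if both its terms are supported in $\tau_P$, and every member contained in the support of one of its terms belongs to $P$. Consider the partitions of $\cN$ into $k$ parts for which at least $m-k$ elements of $S$ are inside some part. The partition into singletons is one of them. Choose one with $k$ least.

For each closed part $P$, condition ($\ddagger$) gives $B_P\in S$ with exactly one term supported in $\tau_P$. The support of this term contains a member, and all the members it contains belong to $P$. So $B_P$ is inside no part. Suppose that $B_P=B_Q$ for distinct closed parts. Then one term is supported in $\tau_P$ and the other in $\tau_Q$, so $B_P$ is inside $P\cup Q$. Merging $P$ and $Q$ contradicts the choice of $k$. Hence the $B_P$ are distinct, and $|S|\ge m-q$, where $q$ is the number of parts that are not closed.

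The point $v$ belongs only to $N_v$, and the point $(v,e)$ only to $N_v$ and $N_e$. So a part that is not closed contains $\{N_v:v\in e\}$ for some edge $e$. Distinct parts give disjoint edges, and thus $q\le\alpha(H)$. The last claim follows because three-dimensional matching is NP-complete \cite{Ka}.
\end{proof}

\end{document}
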